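\documentclass[12pt]{amsart}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Cl}{\Lambda_{\operatorname{Cl}}}
\newcommand{\Ch}{\Lambda_{\operatorname{Ch}}}
\newcommand{\alst}{\alpha_{\operatorname{st}}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\MS}{\operatorname{SS}}
\newcommand{\muhom}{\mu\mathit{hom}}
\newcommand{\sHom}{\mathcal{H}\mathit{om}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
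\newcommand{\cone}{\operatorname{cone}}

\begin{document}

\title[The Legendrian Chekanov torus as a satellite]{The Legendrian Chekanov torus as a satellite of the Legendrian Clifford torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimitroglou Rizell and Golovko proved that the Legendrian lifts to $S^5$ of the threefold Bohr--Sommerfeld covers of the Clifford and Chekanov tori are not Legendrian isotopic, and that both are subloose but not loose. We give a short proof which uses no pseudoholomorphic curves. A one-parameter group of rotations exhibits the second lift as a two-strand satellite of the first. Over the field with five elements, the satellite carries two simple sheaves whose relative microlocal monodromy has order two. The threefold symmetry of the Clifford torus rules out such a pair on the first lift.
\end{abstract}

\maketitle

\section{Introduction}

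The Hopf fibration $S^5\to\CP^2$ is a prequantisation bundle: the standard contact form is a connection whose curvature is the Fubini--Study form. The bundle is therefore flat over every closed connected Lagrangian $L\subset\CP^2$. If the holonomy group has finite order $m$, each leaf of this flat connection is a closed embedded Legendrian which covers $L$ with degree $m$. This covering is the {\bf canonical Bohr--Sommerfeld cover} of $L$. The leaves, which differ by the Reeb flow, are its {\bf Legendrian lifts}.

Dimitroglou Rizell--Golovko studied the lifts $\Cl$ and $\Ch$ which arise from the monotone Clifford and Chekanov tori. Our purpose is to give a simpler proof of their main result. Following them, we call a Legendrian {\bf subloose} if it is the negative end of an exact Lagrangian cobordism in the symplectisation whose positive end is loose.

\begin{thm}[{\cite[Theorem 1.4]{DRG}}]
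\label{thm:main}
The canonical Bohr--Sommerfeld covers of the Clifford and Chekanov tori in $\CP^2$ are threefold, and their lifts $\Cl,\Ch\subset S^5$ are embedded Legendrian tori with the following properties.
\begin{enumerate}
\item Their Maslov classes vanish.
\item They are not Legendrian isotopic.
\item Neither of them is loose.
\item Both are subloose. In fact, each admits an exact Lagrangian cobordism to a loose sphere.
\end{enumerate}
\end{thm}
\begin{proof}
The lifts are identified, and (1) is shown, in Proposition \ref{prop:lifts}. Part (2) follows from Lemma \ref{lem:invariance} and Corollaries \ref{cor:Cl} and \ref{cor:Ch}. Part (3) follows from Lemma \ref{lem:loose} and Propositions \ref{prop:Cl} and \ref{prop:Ch}. Part (4) is Proposition \ref{prop:subloose}.
\end{proof}

The proof in \cite{DRG} first moves each torus into a small Darboux ball. This is done by a homotopy of immersed curves, given in pictures, during which areas are monitored and the line at infinity is crossed. The augmentation varieties of the Chekanov--Eliashberg algebras are then found by enumerating gradient flow trees through the resolved cone points and determining their signs; for $\Cl$ this builds on \cite{DR11}. Blakey--Chanda--Sun--Woodward \cite{BCSW} later expressed the augmentation variety in terms of the disc potential, and thereby distinguished the lifts of Vianna's tori as well. Their more general result rests on a construction of Legendrian contact homology for circle-fibred contact manifolds, developed over three papers.

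We replace the isotopies and the disc counts by two observations.
\begin{itemize}
\item Both tori are obtained by spinning \emph{the same} Legendrian knot in $S^3$, placed in two positions which differ by a rotation. Letting the angle tend to zero shows that $\Ch$ is a satellite of $\Cl$ which covers it twice (Theorem \ref{thm:fronts}).
\item The simple sheaves on $\Cl$ come from local systems on a solid torus. Their relative microlocal monodromies pull back to the satellite under the double cover. A character of order two occurs for $\Ch$ because the non-zero squares modulo $5$ are $\pm1$, while none occurs for $\Cl$ because of its symmetry of order three.
\end{itemize}
No monodromy across a cone point has to be computed. The substantial results that we quote are the general microlocal theory of sheaves \cite{KS,GKS} and Murphy's h-principle \cite{Murphy}. We use no earlier result about the two Legendrian tori.

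\begin{rem}
We have not seen these two observations in the literature, but the other ingredients have precedents. The use of the circle symmetry, the shape of the front of $\Cl$, and the idea of reaching a loose sphere by an ambient surgery \cite{DR16} at a cone point are taken from \cite{DRG}; see also \cite{DR11}. We write that surgery as an explicit formula, by spinning the $D_4^-$ front familiar from \cite{TZ,CZ}. Sheaves on $\Cl$ were studied by Nadler \cite{Nadler} and Treumann--Zaslow \cite{TZ}, and the role of the cone point is akin to the mutations of Shende--Treumann--Williams \cite{STW}. The description of sheaves on a positive braid by transverse flags is due to Shende--Treumann--Zaslow \cite{STZ}. For satellites of Legendrian knots see \cite{NT}. Our representative of $\Ch$ is not the one drawn in \cite{DRG}, and we do not recompute the Chekanov--Eliashberg algebras.
\end{rem}

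\section{Background}

\subsection{The Darboux chart}
We use coordinates $(v,\zeta)\in\C^2\times\C$ and the contact form $\alst=\frac12\im(\bar v\cdot dv+\bar\zeta\,d\zeta)$ on $S^5$, so that a line in $\CP^2$ has area $\pi$. Away from the point $(0,1)$, put
\begin{equation}
\label{eq:cayley}
\eta=\frac1{1-\zeta},\qquad x+iy=\eta v,\qquad z=\frac{x\cdot y-\im\eta}{2}.
\end{equation}
The equation of the sphere becomes $2\re\eta=1+|x|^2+|y|^2$, and $\alst=|\eta|^{-2}(dz-y\cdot dx)$. Thus the Cayley transform \eqref{eq:cayley} is a contactomorphism from $S^5\setminus\{(0,1)\}$ to $\R^5=J^1\R^2$. The {\bf front} of a Legendrian is its projection to the $(x,z)$-space $\R^3$. The same formulas identify $S^3\setminus\{(0,1)\}$ with $J^1\R$.

\subsection{Simple sheaves and their relative monodromy}
Throughout the paper the coefficient field is
$$\F=\Z/5\Z.$$
We identify $(x,y,z)\in\R^5$ with the ray spanned by the downward covector $y\cdot dx-dz$ at $(x,z)\in\R^3$. For a closed connected Legendrian $\Lambda\subset\R^5$, let $\Sh(\Lambda)$ consist of the compactly supported objects $F\in D^b(\F_{\R^3})$ whose microsupport $\MS(F)$ lies in $\Lambda$ away from the zero section, and which are simple along $\Lambda$. We use the following standard facts, for which \cite{Guillermou} is also a convenient reference.

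\begin{itemize}
\item[(S1)] Simplicity can be tested at any one point of $\Lambda$. Where the front is a single smooth sheet, it means that the cone of the map from the stalk below to the stalk above has one-dimensional total cohomology \cite[Section 7.5]{KS}.
\item[(S2)] The complex $\muhom(F,G)$ on $T^*\R^3$ is local over $\R^3$, additive in $F$ and $G$, and supported in $\MS(F)\cap\MS(G)$. For $F,G\in\Sh(\Lambda)$ it restricts to a rank one local system on $\Lambda$, up to a shift. A locally defined morphism $F\to G$ gives a local section, which vanishes nowhere if the morphism is invertible \cite[Sections 4.4, 5.4, 6.1 and 7.5]{KS}.
\item[(S3)] A compactly supported contact isotopy $\phi_t$ of $\R^5$ induces an autoequivalence of $D^b(\F_{\R^3})$ which preserves compactness of supports and moves microsupports by $\phi_1$ \cite[Theorem 3.7 and Proposition 3.12]{GKS}. Being a quantised contact transformation, it preserves simplicity and transports $\muhom$ by $\phi_1$ \cite[Theorems 7.2.1 and 7.5.11]{KS}.
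\end{itemize}

\begin{defn}
For $F,G\in\Sh(\Lambda)$, let $\chi(F,G)\colon H_1(\Lambda)\to\F^\times$ be the monodromy of the local system in (S2). We write $X(\Lambda)$ for the set of all characters obtained in this way.
\end{defn}

\begin{lem}
\label{lem:invariance}
Let $\Lambda_0,\Lambda_1\subset\R^5$ be joined by a Legendrian isotopy in $S^5$. The induced isomorphism $H_1(\Lambda_0)\cong H_1(\Lambda_1)$ identifies $X(\Lambda_0)$ with $X(\Lambda_1)$.
\end{lem}
\begin{proof}
The trace of the isotopy has measure zero, so a unitary map close to the identity moves it off the point $(0,1)$. Joining this map to the identity by a short path at both ends, we may assume that the isotopy stays in $\R^5$. Extend it to a compactly supported contact isotopy and apply (S3).
\end{proof}

\subsection{Loose Legendrians}
\label{sec:loose}
A connected Legendrian surface is {\bf loose} if it meets some open set in the product of a zigzag in a three-dimensional Darboux ball with the zero section, inside a neighbourhood of the latter in $T^*S^1$. See \cite{Murphy}, and \cite[Section 2.1]{CMP} for this form of the definition.

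By a {\bf fishtail} in a planar front we mean a cusp followed by a transverse crossing of its two branches, with no other strand meeting the closed region that they bound. A Reidemeister I move followed by a Reidemeister II move turns a fishtail into a cusp with a zigzag on one branch. Since $J^1(\R^2\setminus\{0\})=J^1\R_{>0}\times T^*S^1$, a rotationally symmetric Legendrian is loose as soon as the profile of its front contains a fishtail away from the axis.

The next lemma is well known; compare \cite[Proposition 5.8]{STZ}.

\begin{lem}
\label{lem:loose}
If $\Lambda\subset\R^5$ is loose in $S^5$, then $\Sh(\Lambda)$ is empty.
\end{lem}
\begin{proof}
By Lemma \ref{lem:invariance} we are free to isotope $\Lambda$ in $S^5$. Make the front generic and choose a point on a cusp edge which lies on no other sheet. Near it, push the lower branch through the upper branch over a small annulus. This stabilisation is loose, and it preserves the formal Legendrian isotopy class because the annulus has Euler characteristic zero \cite[Sections 7.4 and 7.7]{CE}. Formally isotopic loose Legendrians are Legendrian isotopic \cite[Theorem 1.2]{Murphy}. We may therefore assume that the slice of the front by some vertical plane contains a fishtail.

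Suppose that $F\in\Sh(\Lambda)$, and restrict it to this plane, which is non-characteristic. Let $A$ and $C$ be the stalks below and above the fishtail, and let $B,B'$ be the stalks between the branches on the two sides of the crossing. By the local description in \cite[Section 3]{STZ}, the cusp forces $A\to C$ to be an isomorphism, while the crossing gives
$$\cone(A\to C)\cong\cone(A\to B)\oplus\cone(A\to B').$$
Hence $\cone(A\to B)=0$, contrary to (S1).
\end{proof}

\section{The two tori and their Legendrian lifts}

\subsection{One knot in two positions}
Let $\iota(w,\zeta)=(-w,\zeta)$ act on $S^3\subset\C^2$, and put $Y=(S^3\setminus\{w=0\})/\iota$. The points
$$(we,\zeta)\in S^5,\qquad w\neq0,\quad e=(\cos\theta,\sin\theta),$$
form a principal circle bundle over $Y$, on which $\alst$ is the pull-back of the standard contact form of $Y$. A Legendrian knot in $Y$ therefore has an embedded Legendrian torus as its preimage, which we call its {\bf spin}. Isotopic knots have isotopic spins. In the chart \eqref{eq:cayley}, spinning rotates the front about the $z$-axis.

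We also use the unitary coordinates
$$z_1=(v_1+iv_2)/\sqrt2,\qquad z_2=(v_1-iv_2)/\sqrt2,\qquad z_3=\zeta,$$
in which the above point is $(we^{i\theta}/\sqrt2,we^{-i\theta}/\sqrt2,\zeta)$. For a curve $\gamma\subset\CP^1$ put
$$T(\gamma)=\{[we:\zeta];\ [w:\zeta]\in\gamma,\ e\in S^1\}\subset\CP^2.$$
The {\bf Clifford torus} $\{|z_1|=|z_2|=|z_3|\}$ is $T(\gamma_0)$, where $\gamma_0=\{|w|^2=2|\zeta|^2\}$. The {\bf Chekanov torus} \cite{CS} is $T(\partial D)$, where $D\subset\CP^1$ is a closed disc of area $\pi/3$ which is disjoint from $\iota(D)$. This is the definition in \cite[Section 5.2]{DRG}, written on the double cover $w\mapsto z_1z_2=w^2/2$ of the punctured disc used there. The choice of $D$ affects the torus only by a Hamiltonian isotopy, and hence its lift only by a Legendrian isotopy.

Consider the Legendrian knot
$$K(t)=\tfrac1{\sqrt3}\bigl(\sqrt2\,e^{it},\,e^{-2it}\bigr)\in S^3,\qquad t\in\R/2\pi\Z,$$
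which satisfies $K(t+\pi)=\iota K(t)$, and its rotations
$$K_s=R_sK,\qquad R_s=\begin{pmatrix}\cos s&-\sin s\\ \sin s&\cos s\end{pmatrix},\qquad 0\le s\le\frac\pi4.$$
The first coordinate of $K_s(t)$ is
\begin{equation}
\label{eq:w}
\tfrac1{\sqrt3}\,e^{it}\bigl(\sqrt2\cos s-e^{-3it}\sin s\bigr).
\end{equation}
The last factor has positive real part, so each $K_s$ defines a Legendrian immersion into $Y$.

\begin{lem}
\label{lem:embedded}
The curve $K_0$ doubly covers an embedded knot $\overline K\cong\R/\pi\Z$ in $Y$. For $0<s\le\pi/4$, the curve $K_s$ is embedded in $Y$.
\end{lem}
\begin{proof}
The function $3(w^2+\zeta^2)$ is invariant under both $\iota$ and $R_s$. Its value at $K_s(t)$ is $2q+\bar q^{\,2}$, where $q=e^{2it}$. This value determines $q$: if $2(q-q')=\bar q'^{\,2}-\bar q^{\,2}$ with $q\neq q'$, then $|q+q'|=2$, which is impossible for distinct points of the unit circle.

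Thus only the parameters $t$ and $t+\pi$ can have the same image in $Y$. As $K_s$ is embedded in $S^3$, this happens precisely when $K_s(t+\pi)=\iota K_s(t)$. Since $\iota R_s=R_{-s}\iota$, this equation says that $R_{2s}$ fixes $\iota K(t)$. The eigenvalues of $R_{2s}$ are $e^{\pm2is}$, so it holds only for $s=0$.
\end{proof}

\begin{prop}
\label{prop:lifts}
The spin $\Cl$ of $\overline K$ and the spin $\Ch$ of $K_{\pi/4}$ are Legendrian lifts of the canonical Bohr--Sommerfeld covers of the Clifford and Chekanov tori. Both covers are threefold, and both lifts have vanishing Maslov class.
\end{prop}
\begin{proof}
The knot $K$ covers $\gamma_0$ three times. This circle bounds a disc of area $\pi/3$ inside the hemisphere $\{|\zeta|<|w|\}$. The rotation $R_{\pi/4}$ takes that hemisphere to $\{\re(w\bar\zeta)>0\}$, which is disjoint from its image under $\iota$. Hence $T(R_{\pi/4}\gamma_0)$ is the Chekanov torus. The two spins are thus closed connected embedded Legendrians which cover the two tori three times, so they are leaves of the flat connections.

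The Maslov class of a Legendrian $u(t,\theta)$ in $S^5$ is given by the winding of $\det_\C(u,\partial_tu,\partial_\theta u)^2$. For $u=(w(t)e,\zeta(t))$ the determinant equals $\pm w(w\zeta'-\zeta w')$. The second factor is invariant under $R_s$ and equals $-i\sqrt2\,e^{-it}$. The determinant is therefore a constant multiple of the last factor in \eqref{eq:w}, which does not wind.
\end{proof}

\begin{thm}
\label{thm:fronts}
There is an odd function $h$ on an interval $[-\rho_0,\rho_0]$, smooth in the interior, with $h'(0)>0$ and $h(\rho_0)=0$, and positive with a single critical point on $(0,\rho_0)$, for which the following holds.
\begin{enumerate}
\item The front of $\Cl$ is $z=\pm h(|x|)$, with an ordinary cusp edge over $|x|=\rho_0$.
\item Fix a compact interval $I\subset(0,\rho_0)$ of positive length. There is a smooth function $g\colon[0,\rho_0]\to[-1,1]$ which equals $1$ to the left of $I$ and $-1$ to the right of $I$, and which has exactly three zeros, all simple, such that for all small $\epsilon>0$ the torus $\Ch$ is Legendrian isotopic to the one with front
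\begin{equation}
\label{eq:satellite}
z=h(|x|)\pm\epsilon,\qquad z=-h(|x|)\pm\epsilon g(|x|).
\end{equation}
\end{enumerate}
\end{thm}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=4.5,
declare function={
hh(\x)=4*\x*(1-\x*\x)*sqrt(abs(1-\x*\x));
gg(\x)=cos(540*min(max((\x-0.3)/0.4,0),1));}]
\draw[dashed] (0,-1.7)--(0,1.7);
\draw[dashed] (1.4,-1.7)--(1.4,1.7);
\foreach \sg in {1,-1}{
\draw[thick] plot[domain=0:1,samples=101] (\x,{\sg*hh(\x)});
\draw[thick] plot[domain=0:1,samples=101] ({1.4+\x},{hh(\x)+0.25*(\sg)});
\draw[thick] plot[domain=0:1,samples=101] ({1.4+\x},{-hh(\x)+0.25*(\sg)*gg(\x)});
}
\node at (0.9,1.4) {$\Cl$};
\node at (2.35,1.4) {$\Ch$};
\end{tikzpicture}
\caption{Schematic profiles of the two fronts. Each is to be rotated about the dashed axis.}
\label{fig:fronts}
\end{figure}

\subsection{Proof of Theorem \ref{thm:fronts}}

(1): In the chart \eqref{eq:cayley} the knot $K$ has $x+iy=\sqrt2\,e^{it}/(\sqrt3-e^{-2it})$. With $c=\cos2t$, this reads
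$$x=\sqrt2\cos t\;\frac{\sqrt3+1-2c}{4-2\sqrt3\,c},\qquad y=\sqrt2\sin t\;\frac{\sqrt3-1-2c}{4-2\sqrt3\,c}.$$
The first fraction is positive and has positive derivative in $c$. Hence $x'<0$ on $(0,\pi/2]$, and $x$ decreases from $\rho_0=x(0)$ to $0$. Also $x''(0)<0$ and $y'(0)\neq0$, so $t=0$ is an ordinary cusp. The slope $y$ has a single zero on $(0,\pi/2]$ and is positive at $\pi/2$. Finally, $z$ vanishes at $t=0$ and $t=\pi/2$, where $xy=0$ and $\eta$ is real.

The substitutions $t\mapsto\pi-t$ and $t\mapsto-t$ send $(x,z)$ to $(-x,-z)$ and $(x,-z)$, respectively. So the front of $K|_{[0,\pi]}$ is the graph of a function $h$ with the stated properties, and the remaining half is the graph of $-h$.

(2): By Lemma \ref{lem:embedded} we may replace $K_{\pi/4}$ by $K_s$ with $s>0$ as small as we like. Identify a neighbourhood of $\overline K$ in $Y$, equipped with the form $dz-y\,dx$, strictly with a neighbourhood of the zero section of $J^1\overline K$. Let $J\subset\overline K$ be the arc with front $z=-h(x)$, $x\in I$. We obtain the identification by lifting a Weinstein neighbourhood of the Lagrangian projection whose fibres along $J$ are parallel to the $y$-axis. Then the $1$-jet of a constant is a vertical translate of $\overline K$, and over $J$ the $1$-jet of any function $f$ has front $z=-h+f$.

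For small $s$, the curve $K_s$ is the $1$-jet of a function $f_s$ on the double cover $\R/2\pi\Z$ of $\overline K$. This function depends smoothly on $s$, and $f_0=0$. Its $s$-derivative at $s=0$ is the value of the contact form on $\partial_sK_s=(-\zeta,w)$, namely
$$|\eta|^2\im(w\bar\zeta)=\tfrac{\sqrt2}{3}\,|\eta|^2\sin3t,$$
where $|\eta|^2$ is $\pi$-periodic. For small $s>0$ the antiperiodic part $\frac12(f_s(t)-f_s(t+\pi))$ therefore has exactly three zeros modulo $\pi$, all of them simple.

The $1$-jet of a function on the double cover is embedded in $J^1\overline K$ precisely when its antiperiodic part has only simple zeros. We may thus shrink the periodic part of $f_s$ to zero, and then move the three zeros into the interior of $J$ by an isotopy of $\overline K$. Next we interpolate linearly to an antiperiodic function with the same simple zeros and the same signs, which takes values in $[-1,1]$ and equals $\pm1$ away from $J$. After scaling by a small $\epsilon>0$, this whole deformation stays in the neighbourhood. The spin of the resulting knot has the front \eqref{eq:satellite}.
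\qed

\medskip

From now on $\Ch$ denotes the representative \eqref{eq:satellite}; see Figure \ref{fig:fronts}. We fix an open interval $I'\supset I$ with closure in $(0,\rho_0)$. We take $\epsilon$ so small that $2h>3\epsilon$ on $I'$, and that the vertical translates of $\Cl$ by $\pm\epsilon$ are disjoint in $\R^5$.

Letting $\epsilon$ tend to zero defines a connected double cover $p\colon\Ch\to\Cl$. Let $\mu\in H_1(\Cl)$ be the class of an orbit of the rotation about the $z$-axis. Such an orbit lifts to $\Ch$, so
\begin{equation}
\label{eq:index}
p_*H_1(\Ch)=\Z\mu+2H_1(\Cl).
\end{equation}

\section{Computations of the microlocal monodromies}

\subsection{The case of $\Cl$}
The front of $\Cl$ bounds the half-open solid torus
$$W=\{(x,z);\ 0<|x|<\rho_0,\ -h(|x|)<z\le h(|x|)\}.$$
For $a\in\F^\times$, let $\mathcal L_a$ be the rank one local system on $S^1$ with monodromy $a$. We use the same symbol for its pull-back under $(x,z)\mapsto x/|x|$. Let $F_a$ be the extension by zero of $\mathcal L_a|_W$ to $\R^3$.

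\begin{prop}
\label{prop:Cl}
\begin{enumerate}
\item If $a\neq1$, then $F_a\in\Sh(\Cl)$.
\item Every object of $\Sh(\Cl)$ is a shift of some $F_a$.
\item If $F_a,F_b\in\Sh(\Cl)$, then $\chi(F_a,F_b)(\mu)=b/a$.
\end{enumerate}
\end{prop}
\begin{proof}
(1): Near a smooth point of the front, $F_a$ is the constant sheaf on the open region above a graph or on the closed region below it. In both cases the non-zero microsupport is the downward conormal. Near the cusp edge it is the standard sheaf of a cusp \cite[Example 5.3.4]{KS}.

It remains to consider the origin. Using $h(|x|)x/|x|$ as a local coordinate in place of $x$, we may assume that $h(\rho)=\rho$. Consider the closed domain with smooth boundary
$$A=\{(x,z,e)\in\R^3\times S^1;\ z\le x\cdot e\},$$
equip it with the pull-back of $\mathcal L_a$ from the factor $S^1$, and take the derived push-forward to $\R^3$. The fibre of $A$ is empty if $z>|x|$. It is a closed arc with midpoint $x/|x|$ if $-|x|<z\le|x|$. It is the whole circle if $z\le-|x|$, and $H^*(S^1;\mathcal L_a)=0$ because $a\neq1$. The push-forward is therefore $F_a$.

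By the estimate for proper direct images \cite[Proposition 5.4.4]{KS}, a non-zero covector in $\MS(F_a)$ is a positive multiple of $d(x\cdot e-z)$ at a point of $\partial A$ where the derivative along $S^1$ vanishes. These covectors correspond to $(x,y,z)=(\rho e,e,\rho)$ with $\rho\in\R$ and $e\in S^1$, which are points of $\Cl$. Finally, the stalk jumps from $0$ to $\F$ across the lower sheet, so $F_a$ is simple.

(2): Any $F\in\Sh(\Cl)$ is locally constant away from the front. Having compact support, it vanishes on the connected set $\R^3\setminus\overline W$. All non-zero covectors in $\MS(F)$ point downwards, so the same holds for the restriction of $F$ to a vertical line \cite[Proposition 5.4.13]{KS}. Thus the stalk at any point agrees with the stalks just below it, and $F$ vanishes outside $W$. Near the upper sheet, $F$ is pulled back under the function $z-h(|x|)$ \cite[Proposition 5.4.5]{KS}, so it is locally constant on all of $W$. By simplicity its stalk there is a shift of $\F$. Since $x/|x|\colon W\to S^1$ is a homotopy equivalence, the claim follows.

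(3): Away from the axis we have $F_a=\mathcal L_a\otimes\F_W$. By (S2), the map $\varphi\mapsto\varphi\otimes\operatorname{id}$ identifies the pull-back of $\sHom(\mathcal L_a,\mathcal L_b)$ with $\muhom(F_a,F_b)$ along this part of $\Cl$.
\end{proof}

\begin{cor}
\label{cor:Cl}
The set $X(\Cl)$ contains no character of order two.
\end{cor}
\begin{proof}
By Proposition \ref{prop:Cl}, a character in $X(\Cl)$ which is trivial on $\mu$ has the form $\chi(F_a,F_a)$, and is thus trivial. Now
$$\Cl=\{|z_1|^2=|z_2|^2=|z_3|^2=1/3,\ z_1z_2z_3>0\}$$
is preserved by the cyclic permutation $\tau$ of the coordinates. Since $U(3)$ is connected, Lemma \ref{lem:invariance} shows that $X(\Cl)$ is invariant under $\tau$. A character of order two in $X(\Cl)$ would therefore take the value $-1$ on each of $\mu$, $\tau\mu$ and $\tau^2\mu$. But $\mu$ has winding numbers $(1,-1,0)$ in the three coordinates, so $\mu+\tau\mu+\tau^2\mu=0$. This gives $(-1)^3=1$, a contradiction.
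\end{proof}

\subsection{The case of $\Ch$}

\begin{prop}
\label{prop:Ch}
There are sheaves $G_a\in\Sh(\Ch)$, for $a\in\F^\times\setminus\{1\}$, such that
$$\chi(G_a,G_b)=\chi(F_a,F_b)\circ p_*.$$
\end{prop}
\begin{proof}
Let $F_a^\pm$ be the vertical translates of $F_a$ by $\pm\epsilon$. We modify $F_a^-\oplus F_a^+$ near the three crossings of the lower sheets. Put
$$C=\{|x|\in I,\ |z+h(|x|)|\le\epsilon\}\subset U=\{|x|\in I',\ |z+h(|x|)|<2\epsilon\}.$$
The open set $U$ misses the upper sheets, and on it
$$F_a^-\oplus F_a^+=\mathcal L_a\otimes E_0,\qquad E_0=\F_{\{z>-h-\epsilon\}}\oplus\F_{\{z>-h+\epsilon\}}\subset\F^2_U.$$
The zeros of $g$ cut the region $\{-\epsilon|g|<z+h\le\epsilon|g|\}\subset U$ into four pieces. To these we assign, in order, the lines
$$\ell_0=\F(1,0),\qquad\ell_1=\F(0,1),\qquad\ell_2=\F(1,1),\qquad\ell_3=\ell_0.$$
Let $E\subset\F^2_U$ be the subsheaf with stalk $\ell_j$ on the $j$th piece, stalk $\F^2$ where $z+h>\epsilon|g|$, and stalk $0$ elsewhere. It agrees with $E_0$ on $U\setminus C$. Hence we may define $G_a$ to be $\mathcal L_a\otimes E$ on $U$ and $F_a^-\oplus F_a^+$ on $\R^3\setminus C$.

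Near a crossing, the decomposition $\F^2=\ell_j\oplus\ell_{j+1}$ splits $E$ into the constant sheaves on the open regions above the two graphs $z=-h\pm\epsilon g$. Between the crossings, any complement of $\ell_j$ does the same. Together with Proposition \ref{prop:Cl}(1), this shows that $G_a\in\Sh(\Ch)$.

We claim that $\muhom(G_a,G_b)\cong p^*\muhom(F_a,F_b)$ on $\Ch$. The two translates of $\Cl$ are disjoint, so by (S2) the left-hand side is
$$\muhom(F_a^-,F_b^-)\oplus\muhom(F_a^+,F_b^+)$$
over $\R^3\setminus C$. This gives the isomorphism there. Over $U$, both sides are identified with the pull-back of $\sHom(\mathcal L_a,\mathcal L_b)$ by $\varphi\mapsto\varphi\otimes\operatorname{id}$. The two isomorphisms agree over $U\setminus C$, since there $\varphi\otimes\operatorname{id}_E$ acts as $\varphi$ on each of the two summands.
\end{proof}

\begin{cor}
\label{cor:Ch}
The set $X(\Ch)$ contains a character of order two.
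\end{cor}
\begin{proof}
The character $\chi(F_2,F_3)$ takes the value $3/2=-1$ on $\mu$. On $2H_1(\Cl)$ its values are non-zero squares modulo $5$, that is, $\pm1$. By \eqref{eq:index} and Proposition \ref{prop:Ch}, the image of $\chi(G_2,G_3)$ is $\{\pm1\}$.
\end{proof}

\begin{rem}
Proposition \ref{prop:Ch} is consistent with the augmentation polynomials $1+\lambda(1+\mu)$ and $1+\lambda(1+\mu)^2$ found in \cite{DRG}: up to a sign, the second curve is the image of the first under squaring $\lambda$.
\end{rem}

\section{Cobordisms to a loose sphere}

We first write down the surgery which replaces a cone point by a circle of crossings.

\begin{lem}
\label{lem:surgery}
Suppose that the front of a closed Legendrian $\Lambda\subset\R^5$ meets a cylinder $\{|x|\le\rho_1,\ |z-z_0|\le r\}$ precisely in the cone $z=z_0\pm h(|x|)$, where $h'>0$ on $[0,\rho_1]$ and $h(\rho_1)<r$. Then there is an exact Lagrangian cobordism from $\Lambda$ to the Legendrian obtained by replacing this cone with two smooth discs $z=z_0\pm h_+(|x|)$. Here $h_+$ is even, $h_+(0)<0$, $h_+'>0$ on $(0,\rho_1]$, $|h_+|<r$, and $h_+=h$ near $\rho_1$.
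\end{lem}
\begin{proof}
We may take $z_0=0$. For any family of functions $f_t(x)$, the submanifold
\begin{equation}
\label{eq:trace}
\{y=\partial_xf_t,\ z=f_t+\partial_tf_t\}\subset\R_t\times\R^5
\end{equation}
is exact Lagrangian, since $e^t(dz-y\cdot dx)$ restricts to $d(e^t\partial_tf_t)$. Our family is built from
$$H_\delta(\rho)=\im(\delta+i\rho)^{3/2},\qquad\rho\ge0,\quad\arg(\delta+i\rho)\in[0,\pi].$$
We have $H_\delta'>0$ for $\rho>0$. The function $H_1$ extends to a smooth odd function with $H_1'(0)>0$, and $H_{-1}$ extends to a smooth even function with $H_{-1}(0)=-1$.

Choose smooth monotone functions $\beta(t)$ and $\delta(t)$, constant for large $|t|$, such that first $\beta$ rises from $0$ to $1$, and afterwards $\delta$ falls from $1$ to $-1$ with $0$ as a regular value. Let $\kappa(\rho)$ be a non-increasing cut-off function, equal to $1$ near $0$ and to $0$ near $\rho_1$. Put
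$$h_t=(1-\beta(t)\kappa)\,h+\beta(t)\kappa\,cH_{\delta(t)}.$$
Here $0<c<h(\rho_1)$ is so small that $cH_{\delta(t)}<h$ on the support of $\kappa'$. Then $h_t'>0$ on $(0,\rho_1]$ and $|h_t|\le h(\rho_1)$. By slowing down $\beta$ and $\delta$, we arrange that $|h_t+\partial_th_t|<r$.

Let $L$ be the closure of the union of the two submanifolds \eqref{eq:trace} given by $f_t=\pm h_t(|x|)$ for $0<|x|\le\rho_1$, continued by the trivial cylinder over the rest of $\Lambda$. The last inequality keeps these two sheets away from all others. For $x\neq0$ they are disjoint from each other, since their $y$-coordinates are opposite and non-zero.

It remains to check that $L$ is smoothly embedded along $x=0$. While $\delta=1$, the function $h_t$ is odd with positive derivative, and $L$ is the image of the embedding
$$(t,\rho,e)\mapsto\bigl(t,\ \rho e,\ h_t'(\rho)e,\ h_t(\rho)+\partial_th_t(\rho)\bigr),\qquad|\rho|<\rho_1,\quad e\in S^1.$$
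Once $\beta=1$, we have $h_t=cH_{\delta(t)}$ near $\rho=0$. Writing $\delta+i|x|=(|P|+i|Q|)^2$, we find that $L$ is parametrised near $x=0$ by
$$x=2QP,\qquad y=\tfrac32cP,\qquad z=cQ\bigl(2|P|^2+\delta(t)+\tfrac32\delta'(t)\bigr),$$
where $(t,P,Q)\in\R\times\R^2\times\R$ lies on the smooth hypersurface $|P|^2-Q^2=\delta(t)$. The coordinate $y$ determines $P$. If $P\neq0$, then $Q$ is recovered smoothly from $x$. If $P=0$, then $\delta\le0$ and so $\delta+\frac32\delta'<0$; near such a point $Q$ is recovered smoothly from $z$. Hence this parametrisation is an embedding as well.

For large $|t|$ the family $h_t$ is constant. Thus $L$ has cylindrical ends, on which the primitive vanishes, and we take $h_+=h_t$ for $t\gg0$.
\end{proof}

\begin{prop}
\label{prop:subloose}
Each of $\Cl$ and $\Ch$ admits an exact Lagrangian cobordism to a loose sphere.
\end{prop}
\begin{proof}
The statement depends only on the Legendrian isotopy class, since contactomorphisms lift to the symplectisation. Apply Lemma \ref{lem:surgery} to the cone point of $\Cl$, and to the lower cone point of $\Ch$. In both cases an annulus around a non-separating curve in the torus is replaced by two discs, so the positive end is a sphere. By Section \ref{sec:loose}, it suffices to find a fishtail in its profile.

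\emph{The case of $\Cl$:} The new crossing and the cusp form a fishtail.

\emph{The case of $\Ch$:} Number the four strands of the profile from the bottom, and write $\sigma_j$ for a crossing of strands $j$ and $j+1$. The middle strands cross at the two points where $h=\epsilon$, one on each side of $I$. Read outwards from the axis, the profile \eqref{eq:satellite} is therefore $\sigma_2\sigma_1^3\sigma_2$, followed by cusps which join strands $1,2$ and strands $3,4$. The surgery adds the letter $\sigma_1$ at the beginning. Three Reidemeister III moves $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$, performed away from the axis, give
$$\sigma_1\sigma_2\sigma_1^3\sigma_2=\sigma_2\sigma_1\sigma_2\sigma_1^2\sigma_2=\sigma_2^2\sigma_1\sigma_2\sigma_1\sigma_2=\sigma_2^2\sigma_1^2\sigma_2\sigma_1.$$
The last crossing and the lower cusp form a fishtail.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. As in \cite{DRG}, one obtains exact Lagrangian caps for both tori by concatenating these cobordisms with the caps of loose spheres due to Eliashberg--Murphy \cite{EM}.

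\end{document}
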